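\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}^1}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{backtheorem}{Background Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\title{\sc The Parallel Axiom for Affine Connections on the Two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract: The geodesics of an affine connection on the two-torus
lift to a family of curves in the plane. We ask what the connection
can be if these curves obey the axioms of an affine plane: one line
through two points, one parallel through a point. If every deck
transformation carries every line to a parallel line, we prove that
the connection has the geodesics of a Euclidean torus. No metric or
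invariant volume is assumed, so this is a version of E.~Hopf's theorem
for projective structures. Without the hypothesis on deck
transformations there are non-flat examples, depending on a function
of two variables. When parallels vary smoothly, we show that all the
exceptions share one normal form.}

\section{Introduction}

Two classical theorems recognize constant curvature from the way
geodesics intersect. Green \cite{Green} proved that a metric on the
projective plane whose geodesics behave like projective lines is
round. E.~Hopf \cite{Hopf} proved that a metric on the two-torus is
flat if any two of its lifted geodesics meet at most once.

Neither hypothesis mentions length, and both make sense for the
geodesics of an affine connection. LeBrun and Mason \cite{LM} showed
that Green's theorem survives in this generality. Hopf's theorem does
not, even for Weyl connections. See Assylbekov and Dairbekov
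\cite{AD}, who classified the Weyl connections on the torus without
conjugate points, and Echevarr\'{\i}a Cuesta and Marshall Reber
\cite{EM} for more general flows.

However, a Riemannian torus without conjugate points has two further
properties which do not mention length. Its lifted geodesics satisfy
Euclid's parallel axiom, and each of them is parallel to its
translates (Busemann \cite{Busemann}, \S 33). For a connection neither
property is automatic. They do not force flatness for general families
of curves, as Busemann's examples show. This paper determines whether
they do so for connections. We prove that (A) the two properties
together force the geodesics to be those of a Euclidean torus, and
that (B) the parallel axiom alone does {\bf not} force projective
flatness. We then describe the exceptions, assuming that their
parallels vary smoothly. The simplest one is
$$y''=1+y'\cos y .$$

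The proofs have two stages. First we show that the parallelism is
linear, meaning that it identifies the directions at different points
by projective transformations. For this we use an energy identity of
the type due to Mukhometov and Pestov, which Dairbekov and Paternain
\cite{DP} extended to general curvature equations. In the smooth case
we use instead the Godbillon--Vey invariant, in the manner of
Mitsumatsu \cite{Mitsumatsu} and Paternain \cite{Paternain}. A linear
parallelism may still have torsion. In the second stage, needed for
(A), we give complex values to the slope and study the resulting
elliptic curves. This is a variant of Arnold's complex rotation number
(\cite{Arnold}, \cite{BG}).

\section{Preliminaries}

\subsection{Definitions}

Let $\Lambda=\Z^2$ and $T=\R^2/\Lambda$, with coordinates $z=(x,y)$.
Objects on $T$ are identified with periodic objects on $\R^2$. Let
$\nabla$ be a smooth ($C^\infty$) affine connection on $T$. By a
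{\sc line} we mean a maximal unparameterized geodesic of its lift to
$\R^2$.

Two connections are {\sc projectively equivalent} if a diffeomorphism
matches their unparameterized geodesics. We call $\nabla$
{\sc Euclidean} if it is projectively equivalent to the standard flat
connection on $T$, and {\sc projectively flat} if this holds locally.

\begin{definition}
The connection is {\sc straight} if every line is a properly embedded
copy of $\R$ and any two distinct points lie on exactly one line. It
is {\sc planar} if, in addition, through each point off a line $\ell$
there passes exactly one line disjoint from $\ell$.
\end{definition}

For a planar connection, being equal or disjoint is an equivalence
relation on lines. Its equivalence classes will simply be called
{\sc classes}. Each class has one line through each point, and lines
from different classes cross exactly once, transversally. The group
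$\Lambda$ permutes the classes.

\begin{definition}
A planar connection is {\sc translational} if $\Lambda$ fixes every
class.
\end{definition}

Passing from a line through $z$ to its parallel through $z'$ defines a
bijection $P(T_z\R^2)\to P(T_{z'}\R^2)$. We say that the parallelism
is {\sc smooth} if the image depends smoothly on $z$, $z'$ and the
direction. It is {\sc linear} if moreover these bijections are
projective transformations.

\subsection{The space of directions}

Let $M=T\times \R/2\pi\Z$, where the angle $\theta$ stands for the
direction $(\cos\theta,\sin\theta)$. Parameterized by Euclidean arc
length, the geodesics prolong to the orbits of
$$X=\cos\theta\,\partial_x+\sin\theta\,\partial_y+\kappa\,\partial_\theta .$$
Their Euclidean curvature $\kappa(z,\theta)$ is a cubic form in
$\cos\theta,\sin\theta$. Hence it has only the frequencies $\pm1$ and
$\pm3$ in $\theta$. Put
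$$V=\partial_\theta,\qquad Y=-\sin\theta\,\partial_x+\cos\theta\,\partial_y,
\qquad K=\kappa^2-Y\kappa .$$
With the volume form $dx\,dy\,d\theta$ one finds
\begin{equation}
[V,X]=Y+\kappa_\theta V,\qquad [X,Y]=-\kappa X+KV,\qquad
\operatorname{div}X=\kappa_\theta .
\label{eq:brackets}
\end{equation}
The plane field spanned by $X$ and $Y+rV$ is therefore invariant under
the flow exactly when
\begin{equation}
Xr+r^2-\kappa_\theta r+K=0 .
\label{eq:riccati}
\end{equation}
The following lemma is Hopf's construction \cite{Hopf}. We prove it in
the appendix.

\begin{lemma}\label{lem:hopf}
Let $\nabla$ be straight. For $t\ne0$, the time $t$ flow of $X$
carries the plane field spanned by $X,V$ to one spanned by $X,Y+r_tV$,
with $r_t$ smooth. The limit $r=\lim_{t\to+\infty}r_t$ exists, solves
(\ref{eq:riccati}) along each orbit, and satisfies
$r_{-t}\le r\le r_t$ for all $t>0$. The direction at $z$ of the line
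through $z$ and $z'$ is a smooth function of $z\neq z'$.
\end{lemma}

\subsection{Examples}

\subsubsection{The complete flat tori}

The equation $y''=0$, together with the vertical lines, gives the
Euclidean torus. It is translational. The equation $y''=\beta$, with
$\beta$ a nonzero constant, gives one of the complete flat affine tori
of Kuiper \cite{Kuiper}. It is planar, since the substitution
$y\mapsto y-\beta x^2/2$ straightens its lines. It is not
translational, since a parabola crosses its horizontal translates.

\subsubsection{A family of straight connections}

Let $\beta\in\R$ and let $k$ be a smooth function on $T$. We write
$\nabla(\beta,k)$ for the torsion-free connection on $T$ with geodesic
equations
$$\ddot x=0,\qquad \ddot y=(\beta+k_x)\dot x^2+k_y\dot x\dot y .$$
Its lines are the vertical lines and the graphs of the solutions of
$y''=\beta+k_x+k_yy'$. One integration gives
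\begin{equation}
y'=\beta x+c+k(x,y),\qquad c\in\R .
\label{eq:family}
\end{equation}

These solutions exist for all $x$. Two different ones with the same
$c$ never meet. Two with different values of $c$ meet at most once,
because at each meeting point the one with larger $c$ has the larger
slope. For the solutions through a given point $(x_0,y_0)$, the value
at $x_1\ne x_0$ is continuous in $c$ and differs from $c(x_1-x_0)$ by
a bounded amount. So it takes every real value. Thus
$\nabla(\beta,k)$ is always straight.

\subsection{Background Results}

We will use three known theorems.

\begin{backtheorem}[Tresse, Cartan \cite{Cartan}]\label{back:flat}
Let $f(x,y,p)$ be a polynomial of degree at most three in $p$, and put
$D=\partial_x+p\partial_y+f\partial_p$. The equation $y''=f(x,y,y')$
is projectively flat if and only if
$$D^2f_{pp}-4Df_{yp}-f_pDf_{pp}+4f_pf_{yp}-3f_yf_{pp}+6f_{yy}=0 .$$
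\end{backtheorem}

If a foliation of a closed oriented three-manifold is defined by a
one-form $\eta$, then $d\eta=\zeta\wedge\eta$ for some $\zeta$. Its
{\sc Godbillon--Vey number} is $\int\zeta\wedge d\zeta$.

\begin{backtheorem}[Herman \cite{Herman}, Wallet \cite{Wallet}]\label{back:gv}
A smooth foliation of $T\times S^1$ transverse to the circle fibers
has Godbillon--Vey number zero.
\end{backtheorem}

This is also a case of the vanishing theorem for foliations whose
leaves grow subexponentially \cite{Hurder}.

Write $\HH$ for the upper half-plane with its metric of curvature
$-1$. A smooth complex one-form $\omega$ on $T$ with
$i\,\omega\wedge\bar\omega>0$ defines a complex structure, for which
it has type $(1,0)$.

\begin{backtheorem}[Moduli of tori; see \cite{Ahlfors}]\label{back:tau}
There is a unique smooth function $h$ such that $h\omega$ is closed
and has cohomology class of the form $[dy]-\tau[dx]$. This function
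has no zeros, and $\tau\in\HH$. If $\omega$ depends holomorphically on
a parameter, so does $\tau$. If the identity map between two such
complex structures has dilatation at most $e^C$, then their moduli
$\tau$ are at distance at most $C$.
\end{backtheorem}

\section{Rigidity and its Exceptions}

\begin{question}
Is a planar connection on the torus projectively flat? If not, what
do the exceptions look like?
\end{question}

{\bf Answer:} It depends on how $\Lambda$ acts on the classes.

\begin{theorem}\label{thm:rigid}
Every translational connection on $T$ is Euclidean.
\end{theorem}

No regularity of the parallelism is assumed here.

\begin{theorem}\label{thm:examples}
For every $\beta\ne0$ and every $k$, the connection $\nabla(\beta,k)$
is planar and its parallelism is smooth. For any $\beta$, it is
projectively flat if and only if $k$ is independent of $y$.
\end{theorem}

\begin{theorem}\label{thm:normal}
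Let $\nabla$ be a planar connection on $T$ with smooth parallelism.
If it is not Euclidean, then there are a coframe $\omega_1,\omega_2$
on $T$ and a nonzero linear function $\xi$ on $\R^2$ such that the
classes are the foliations
$$\omega_1=0\qquad\hbox{and}\qquad \omega_2=(\xi+c)\,\omega_1,\quad c\in\R .$$
If $\xi$ vanishes on a nonzero element of $\Lambda$, then $\nabla$ is
projectively equivalent to some $\nabla(\beta,k)$ with $\beta\neq 0$.
\end{theorem}

{\sc remarks.} Theorem 1 contains Hopf's theorem. A Riemannian torus
without conjugate points is translational by \cite{Busemann}, \S 33.
It then has constant curvature by theorem 1 and Beltrami's theorem,
and this curvature is zero by Gauss--Bonnet.

The parallel axiom cannot be left out of theorem 1. The connections
$\nabla(0,k)$ are straight, and each of their lines is equal to or
disjoint from each of its translates. Yet most of them are not flat.

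Theorem 3 has two limitations. We do not know whether the smoothness
of the parallelism is automatic. And when $\ker\xi$ is irrational we
assert only that the normal form is necessary.

Surfaces of higher genus give nothing new. If the universal cover of a
closed oriented surface with $\chi\le0$ is planar with smooth
parallelism, then its projectivized tangent bundle is a foliated
circle bundle with Euler number $2\chi$. The Milnor--Wood inequality
\cite{Wood} gives $|2\chi|\le|\chi|$, so $\chi=0$.

\section{The Action on the Classes}

Throughout this section $\nabla$ is planar. No line is invariant under
a rank two subgroup of $\Lambda$, since $\Z^2$ cannot act freely and
properly on $\R$.

\subsection{Invariant classes}

Let $a$ be a class, and identify some line outside $a$ with $\R$.
Projecting onto it along the lines of $a$ defines a map
$f_a:\R^2\to\R$. The sets $\{f_a>t\}$ and $\{f_a<t\}$ are the two
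sides of a properly embedded line, so $f_a$ is continuous. On any line
outside $a$ it is a bijection onto $\R$, and hence is monotone.

If $b$ is a second class, then $(f_a,f_b):\R^2\to\R^2$ is a continuous
bijection, and hence a homeomorphism. In these coordinates every line
outside $a$ and $b$ is an increasing or a decreasing graph. At each
point, the directions of $a$ and $b$ cut $P(T_z\R^2)$ into two arcs.
One consists of the increasing lines and the other of the decreasing
lines.

\begin{lemma}\label{lem:translation}
Let $a$ be a class fixed by $\Lambda$. Then $\Lambda$ acts on the
values of $f_a$ by increasing homeomorphisms. There is a homomorphism
$t_a:\Lambda\to\R$ such that $t_a(\lambda)>0$ implies
$f_a(z+\lambda)>f_a(z)$ for all $z$. If $b\neq a$ is also fixed, then
$t_a$ and $t_b$ are linearly independent.
\end{lemma}

{\sc proof:} An element acting by a decreasing homeomorphism would
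preserve a line and exchange its sides. Since it preserves the
orientation of the plane, it would reverse that line and so have a
fixed point. This proves the first assertion.

Two commuting increasing homeomorphisms of $\R$ which both have fixed
points have a common one: iterate a fixed point of the first toward a
fixed point of the second. No line is invariant under $\Lambda$, so
one of the two generators acts freely on $\R$. Reparameterize $f_a$ so
that it acts by $s\mapsto s\pm1$. All elements of $\Lambda$ are then
commuting lifts of circle homeomorphisms. Their translation number
$t_a$ is a homomorphism with the stated sign property, and
$$|f_a(z+\lambda)-f_a(z)-t_a(\lambda)|\le1 .$$
If $t_a,t_b$ were dependent, both would be bounded on an infinite
subset of $\Lambda$. Then $(f_a,f_b)$ would also be bounded on that
subset, which is impossible for a homeomorphism. QED

\begin{lemma}\label{lem:fixed}
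Every $\lambda\in\Lambda$ fixes at least one class. If $\Lambda$ fixes
two different classes, then $\nabla$ is translational.
\end{lemma}

{\sc proof:} Suppose that $\lambda$ fixes no class. Each line $\ell$
through the origin then crosses $\ell-\lambda$ in one point $z(\ell)$,
which depends continuously on $\ell$ by transversality. Both $z(\ell)$
and $z(\ell)+\lambda$ lie on $\ell$. Directing $\ell$ from the first
to the second orients all lines through the origin continuously, which
is impossible.

Now suppose that $\Lambda$ fixes $a\ne b$. Let $\ell$ be a line in
neither class, say an increasing one. If $t_a(\lambda)>0>t_b(\lambda)$
then $\ell+\lambda$ misses $\ell$, so $\lambda$ fixes the class of
$\ell$. These $\lambda$ are the lattice points of a nonempty open
cone, so they generate $\Lambda$. For a decreasing line use the cone
$t_a,t_b>0$. QED

\subsection{Rational classes}

Suppose that a primitive $\lambda\in\Lambda$ fixes every class. The
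line through $z$ and $z+\lambda$ is parallel to its translate by
$\lambda$ and meets it. So it is invariant under $\lambda$. Two
$\lambda$-invariant lines which meet share two points, and coincide.
Hence the $\lambda$-invariant lines form a class $a_\lambda$. We call
it a {\sc rational class}.

This class is fixed by $\Lambda$, and by lemma \ref{lem:hopf} it is a
smooth foliation. It descends to a fibration of $T$ by simple closed
geodesics of homology class $\pm\lambda$. Independent vectors give
different classes. If $\lambda,\mu$ form a basis of $\Lambda$, then
the fibers of $a_\lambda$ and $a_\mu$ are everywhere transverse and
have intersection number $\pm1$. So each fiber of one meets each fiber
of the other once, and the two fibrations identify $T$ with a product
of circles.

\begin{lemma}\label{lem:dense}
If $\nabla$ is translational, the directions of the rational classes
are dense in each $P(T_z\R^2)$. They occur in the same cyclic order as
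the slopes of the vectors $\lambda$.
\end{lemma}

{\sc proof:} Let $a\ne b$ be any two classes. By lemma
\ref{lem:translation} there are primitive vectors with $t_at_b>0$ and
with $t_at_b<0$. Their lines are increasing and decreasing
respectively. So both arcs between $a$ and $b$ contain a rational
class.

The line of $a_\lambda$ through $z$ stays within a bounded distance of
$z+\R\lambda$. These lines meet only at $z$, so their cyclic order at
$z$ agrees with their cyclic order at infinity. QED

\section{Making the Parallelism Linear}

\subsection{The translational case}

\begin{proposition}\label{prop:linear}
If $\nabla$ is translational, there is a coframe $\omega_1,\omega_2$
on $T$ such that the classes are the foliations $\omega_2/\omega_1=c$,
for $c\in\RP$.
\end{proposition}

{\sc proof:} Fix a basis $\lambda_1,\lambda_2$ of $\Lambda$. Let
$\omega_j$ be a nowhere zero one-form on $T$ defining $a_{\lambda_j}$.
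The directions tangent to these two foliations form a union
$\Gamma\subset M$ of four disjoint smooth invariant tori. Near one of
them, with equation $\theta=s(z)$, we write $w=\theta-s(z)$.

Step 1. For a geodesic with affine parameter and velocity $v$, the
derivative of $\omega_j(v)$ is a quadratic form in $v$. It vanishes on
$\ker\omega_j$, because the leaves are geodesics. So it equals
$\omega_j(v)\,\vartheta_j(v)$ for a smooth one-form $\vartheta_j$ on
$T$. Put
$$u=\log\left|\frac{\omega_2(v)}{\omega_1(v)}\right|,\qquad
\vartheta=\vartheta_2-\vartheta_1,\qquad d\vartheta=\Omega\,dx\wedge dy .$$
Then $u$ is a smooth function on $M\setminus\Gamma$, and
\begin{equation}
Xu=\vartheta(X).
\label{eq:transport}
\end{equation}
Near $\Gamma$ it is the sum of $\pm\log|w|$ and a smooth function. We
will show that $\vartheta$ is exact.

Step 2. We study the flow near a component of $\Gamma$. There
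$$Xw=w\,(l+O(w))$$
for a smooth function $l(z)$. All orbits in the component are closed.
The linearized return map of such an orbit is the identity along
$\Gamma$ and multiplies $w$ by $\exp\oint l$.

If this multiplier were not $1$, the strong stable or unstable
manifold would contain an orbit outside $\Gamma$ which tends to
$\Gamma$. But by lemma \ref{lem:dense}, each point outside $\Gamma$
lies in a compact invariant region which misses $\Gamma$, bounded by
the graphs of two rational classes. Hence $\oint l=0$ on every orbit.

This has two consequences. First, integration from a closed
transversal gives a smooth function $m(z)>0$ with $X\log m=l$ on the
component. Therefore
\begin{equation}
X(w/m)=O(w^2).
\label{eq:cutoff}
\end{equation}
Second, the linearized return maps are unipotent. None is the
identity, since by lemma \ref{lem:hopf} none preserves the direction
$V$. So their positive and their negative iterates both carry $V$
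toward the fixed direction. This means that $r_t\to Ys$ on $\Gamma$ as
$t\to\pm\infty$. Since $r_{-t}\le r\le r_t$, with continuous bounds,
and $\Gamma$ is compact, we get
\begin{equation}
r-Ys\to0\quad\hbox{uniformly as } w\to0 .
\label{eq:green}
\end{equation}

Step 3. On $M\setminus\Gamma$ let $\varpi=du-\vartheta$, and set
$$\psi=\varpi(V)=Vu,\qquad \chi=\varpi(Y),\qquad g=\chi+r\psi .$$
We have $\varpi(X)=0$ and $d\varpi=-\Omega\,dx\wedge dy$. Evaluating
$d\varpi$ on $(X,V)$ and on $(X,Y)$ by means of (\ref{eq:brackets})
gives
$$X\psi=-\chi-\kappa_\theta\psi,\qquad X\chi=K\psi-\Omega .$$
Together with (\ref{eq:riccati}) these yield
\begin{equation}
Xg=-rg-\Omega,\qquad
X(\psi g)+\kappa_\theta\,\psi g=-g^2-\Omega\,Vu .
\label{eq:energy}
\end{equation}

Step 4. Choose an even smooth function $\phi:\R\to[0,1]$ which is $0$
on $[-1,1]$ and $1$ outside $[-2,2]$. For small $\epsilon>0$ let
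$\phi_\epsilon$ equal $\phi(w/\epsilon m)$ near each component of
$\Gamma$, and $1$ elsewhere.

The function $F=\phi_\epsilon\psi g$ is bounded and measurable, and it
has a bounded derivative along the flow. Differentiating the change of
variables formula for the flow gives $\int_M(XF+\kappa_\theta F)=0$.
By (\ref{eq:energy}),
\begin{equation}
\int_M\phi_\epsilon\,g^2=\int_M\psi g\,X\phi_\epsilon
-\int_M\phi_\epsilon\,\Omega\,Vu .
\label{eq:integrated}
\end{equation}

The first integrand on the right is supported where $|w|$ is
comparable to $\epsilon$, a set of volume $O(\epsilon)$. On this set
$\psi=O(1/\epsilon)$, and $X\phi_\epsilon=O(\epsilon)$ by
(\ref{eq:cutoff}). By (\ref{eq:green}),
$$g=\pm\frac{r-Ys}{w}+O(1)=o(1/\epsilon).$$
So the first integral tends to zero.

In the second integral $\Omega$ is independent of $\theta$, and
integration by parts turns the inner integral into
$-\int u\,V\phi_\epsilon\,d\theta$. Since $V\phi_\epsilon$ is odd in
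$w$, the term $\pm\log|w|$ contributes nothing and the smooth term
contributes $O(\epsilon)$. So the second integral also tends to zero.

By (\ref{eq:integrated}) and Fatou's lemma, $g=0$ almost everywhere.
Thus $g$ vanishes identically on almost every orbit, and the first
equation of (\ref{eq:energy}) gives $\Omega=0$.

Step 5. The closed geodesics of the classes
$a_{\lambda_1\pm\lambda_2}$ prolong to closed orbits in
$M\setminus\Gamma$. By (\ref{eq:transport}) the closed form
$\vartheta$ has zero period on both. Hence $\vartheta=df$ for a
function $f$ on $T$. Replace $\omega_2$ by $e^{-f}\omega_2$. Then
$\omega_2/\omega_1$ is constant along every line. The lines with a
given value form a foliation of the plane, and therefore a class. QED

\subsection{The smooth case}

\begin{proposition}\label{prop:gv}
If a planar connection on $T$ has smooth parallelism, then the
parallelism is linear.
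\end{proposition}

{\sc proof:} The direction fields of the classes are the leaves of a
smooth foliation of $M$, transverse to $V$ and tangent to $X$. It is
defined by a form $\eta=d\theta-A\,dx-B\,dy$, where $A,B$ are
$\pi$-periodic in $\theta$. Let primes denote derivatives in $\theta$.
Integrability and tangency to $X$ read
\begin{equation}
B_x-A_y+AB'-BA'=0,\qquad A\cos\theta+B\sin\theta=\kappa .
\label{eq:flat}
\end{equation}
The first equation gives $d\eta=\zeta\wedge\eta$ with
$\zeta=A'dx+B'dy$, and then
$$\zeta\wedge d\zeta=(B'A''-A'B'')\,dx\wedge dy\wedge d\theta .$$

Expand $A-iB=\sum_{n\ \rm even}q_n(z)e^{in\theta}$, and let $\|q_n\|$
be the norm in $L^2(T)$. Integrating the first equation of
(\ref{eq:flat}) over $M$ gives $\sum n\|q_n\|^2=0$. Background theorem
\ref{back:gv} gives $\sum n^3\|q_n\|^2=0$. So, with $N(n)=n^3-4n$,
$$\sum_n N(n)\,\|q_n\|^2=0 .$$
Now $\kappa$ has no frequencies above three. The second equation of
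(\ref{eq:flat}) therefore gives $q_{-n-2}=-\bar q_n$ for $n\ge4$.
Since $N(0)=N(\pm2)=0$, the last sum equals
$$-48\,\|q_{-4}\|^2-\sum_{n\ge4}\bigl(N(n+2)-N(n)\bigr)\|q_n\|^2 .$$
All these coefficients are negative, so $q_n=0$ for $|n|\ge4$.

Thus $A$ and $B$ are combinations of $1,\cos2\theta,\sin2\theta$. In
other words $A\,\partial_\theta$ and $B\,\partial_\theta$ are
projective vector fields on $\RP=\R/\pi\Z$, and transport along the
leaves is projective. QED

\section{Proofs}

\subsection{Proof of theorem 1}

Take the coframe of proposition \ref{prop:linear}, with signs chosen
so that $\omega_1\wedge\omega_2>0$. For $c\in\HH$, apply background
theorem \ref{back:tau} to $\omega_2-c\,\omega_1$. We obtain closed
forms
$$h_c\,(\omega_2-c\,\omega_1)\quad\hbox{of class}\quad [dy]-\tau(c)[dx],$$
and a holomorphic map $\tau:\HH\to\HH$.

Let $c_\lambda\in\RP$ be the value of $\omega_2/\omega_1$ on the class
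$a_\lambda$. By lemma \ref{lem:dense}, the map sending $c_\lambda$ to
the slope of $\lambda$ extends to a homeomorphism $\rho$ of $\RP$. We
will show that $\rho$ is the boundary value of $\tau$.

Step 1. There is a unique one-form $\nu$ on $T$ with
$d\omega_j=\nu\wedge\omega_j$ for $j=1,2$. The same equation holds for
every constant linear combination of the $\omega_j$. Put
$$C=\int_T|d\nu| .$$
This constant controls distortion, as the total variation does in
Denjoy's theorem.

Let $\lambda,\mu$ be any basis of $\Lambda$. Let $\alpha_1,\alpha_2$
be constant combinations of the $\omega_j$ which define $a_\mu$ and
$a_\lambda$ respectively, with $\alpha_1\wedge\alpha_2>0$. By \S 4.2
there are coordinates $s,t\in\R/\Z$ on $T$ in which
$$\alpha_1=e^{P}ds,\qquad\alpha_2=e^{Q}dt .$$
Then $\nu=Q_s\,ds+P_t\,dt$, so $d\nu=(P-Q)_{st}\,ds\wedge dt$.
Integration over the rectangle $[0,s]\times[0,t]$ gives periodic
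functions $P_0,Q_0$ with
$$|P-Q-P_0(s)+Q_0(t)|\le C .$$
Consequently, for each $\sigma>0$, the complex structures defined by
$$\alpha_1+i\sigma\alpha_2\qquad\hbox{and}\qquad
e^{P_0(s)}ds+i\sigma\,e^{Q_0(t)}dt$$
differ by a dilatation of at most $e^C$.

The first form is a constant multiple of
$\omega_2-c(\sigma)\,\omega_1$. As $\sigma$ goes from $0$ to $\infty$,
the point $c(\sigma)$ traces the geodesic of $\HH$ from $c_\mu$ to
$c_\lambda$. The second form is closed. Its modulus $\tau_0(\sigma)$
traces the geodesic from the slope of $\mu$ to the slope of $\lambda$,
which is an edge of the Farey triangulation. By background theorem
\ref{back:tau},
\begin{equation}
\operatorname{dist}\bigl(\tau(c(\sigma)),\,\tau_0(\sigma)\bigr)\le C .
\label{eq:farey}
\end{equation}
The constant does {\bf not} depend on the basis.

Step 2. Since $\rho$ is a homeomorphism, the geodesics from $c_\mu$ to
$c_\lambda$, taken over all bases, are the edges of an ideal
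triangulation of $\HH$. Every point of $\HH$ is within distance $1$ of
an edge.

Let $c_n\to c_\infty\in\RP$. We claim that
$\tau(c_n)\to\rho(c_\infty)$. The map $\tau$ does not increase
distances, and sequences at bounded distance have the same boundary
limit. So we may assume that the $c_n$ lie on edges. Passing to
subsequences, we may also assume that these edges are all equal or all
distinct.

If they are all equal, the $c_n$ tend to an end of that edge and the
claim follows from (\ref{eq:farey}). If they are all distinct, both
ends of the $n$th edge tend to $c_\infty$. The corresponding Farey
edges then shrink to $\rho(c_\infty)$, and the claim again follows
from (\ref{eq:farey}).

So $\tau$ is a proper holomorphic self-map of $\HH$ which is injective
on the boundary. It is therefore a M\"obius transformation. After a
constant linear change of the coframe we have $\tau(c)=c$.

Step 3. Integrate the wedge product of the closed form for $c$ with
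the conjugate of the closed form for $c'$. The result depends only on
their cohomology classes, so
$$(\bar c'-c)\int_Th_c\,\bar h_{c'}\;\omega_1\wedge\omega_2
=\overline{\tau(c')}-\tau(c)=\bar c'-c .$$
Thus all the inner products of the functions $h_c$ equal $1$. It
follows that $\int|h_c-h_{c'}|^2\,\omega_1\wedge\omega_2=0$, so
$h_c=h$ is independent of $c$. Hence $h\omega_1$ and $h\omega_2$ are
closed, of classes $[dx]$ and $[dy]$. In particular
$$\int_T h^2\,\omega_1\wedge\omega_2=1=\int_T|h|^2\,\omega_1\wedge\omega_2,$$
which forces $h$ to be real.

Write $h\omega_1=d\tilde x$ and $h\omega_2=d\tilde y$. The map
$(\tilde x,\tilde y)$ is a local diffeomorphism of $T$ homotopic to
the identity, and so is a diffeomorphism. It carries the lines to the
curves along which $d\tilde y/d\tilde x$ is constant. QED

\subsection{Proof of theorem 2}

Let $\beta\ne0$. We know that $\nabla(\beta,k)$ is straight, and that
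each vertical line meets each solution of (\ref{eq:family}). For the
parallel axiom it remains to show that solutions with different values
of $c$ do meet.

Write $k=\bar k(x)+G_y$, where $\bar k$ is the mean of $k$ in $y$ and
$G$ is smooth and periodic. Along a solution of (\ref{eq:family}), for
large $|x|$,
$$\frac{d}{dx}\,\frac{G}{\beta x+c}
=G_y+\frac{G_x+kG_y}{\beta x+c}-\frac{\beta G}{(\beta x+c)^2}
=G_y+O(1/|x|).$$
Therefore
$$y(x)=\frac{\beta x^2}{2}+cx+\int_0^x\bar k+O(\log|x|).$$
The difference of two solutions is $(c-c')x+O(\log|x|)$, which changes
sign if $c\ne c'$. So the connection is planar. The class of a
direction $(\dot x:\dot y)$ is the point
$(\dot x:\dot y-(\beta x+k)\dot x)$ of $\RP$, so the parallelism is
smooth.

For any $\beta$, and $f=\beta+k_x+k_yp$, the expression in background
theorem \ref{back:flat} is
$$2k_{xyy}+4k_yk_{yy}+2p\,k_{yyy}.$$
If it vanishes then $k_{yyy}=0$, and periodicity gives $k_y=0$.
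Conversely, it vanishes when $k_y=0$. QED

\subsection{Proof of theorem 3}

By proposition \ref{prop:gv} the classes form a projective line, on
which $\Lambda$ acts through $PSL_2(\R)$. By theorem 1 this action is
nontrivial. By the first part of lemma \ref{lem:fixed} it has no
elliptic elements. It has no hyperbolic elements either, since the two
fixed points of one would be fixed by all of $\Lambda$, contrary to
the second part of that lemma. So it consists of the identity and
parabolic elements, with one common fixed class.

Choose a projective coordinate $c$ on the classes which is infinite at
the fixed class, and regard $c$ as a function of directions. There is
then a nonzero linear function $\xi$ with
$\lambda^*c=c-\xi(\lambda)$ for all $\lambda\in\Lambda$. By lemma
\ref{lem:translation} the fixed class is co-orientable on $T$. Let
$\omega_1$ be a one-form on $T$ defining it.

Since the parallelism is linear, $c=\tilde\omega/\omega_1$ for a
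smooth one-form $\tilde\omega$ on $\R^2$, everywhere independent of
$\omega_1$. The form $\omega_2=\tilde\omega+\xi\,\omega_1$ is
periodic. This gives the normal form.

Now suppose that $\xi(\lambda)=0$ with $\lambda$ primitive. Then
$\lambda$ fixes every class. The class $a_\lambda$ of \S 4.2 is fixed
by $\Lambda$, so it is the class $\omega_1=0$. Its leaves are
therefore the fibers of a submersion $s:T\to\R/\Z$. Multiplying both
forms by a function, we may assume that $\omega_1=ds$.

Let $L(s)\ne0$ be the integral of $\omega_2$ over the fiber. Integrate
$\omega_2/L$ along the fibers, starting from a section. This gives a
second coordinate $\tilde y\in\R/\Z$, and
$\omega_2=L\,d\tilde y-k_1\,ds$ for a function $k_1$ on $T$. Define a
constant $\beta_0\ne0$ and a new coordinate $\tilde x\in\R/\Z$ on the
base by $ds/L=\beta_0\,d\tilde x$. The lines other than the fibers now
satisfy
$$\frac{d\tilde y}{d\tilde x}=\beta_0\,(\xi+c+k_1).$$
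The increments of $\xi$ and of $\tilde x$ under $\Lambda$ are nonzero
homomorphisms which both vanish on $\lambda$. So
$\beta_0\xi-\beta\tilde x$ is periodic for some $\beta\ne0$, and the
last equation has the form (\ref{eq:family}). QED

\section{Appendix}

{\sc Hopf's solution of the Riccati equation}

\medskip

Here we prove lemma \ref{lem:hopf}. By (\ref{eq:brackets}), a vector
carried along an orbit by the flow has the form $JY+\dot JV$ modulo
$X$, where
$$\ddot J-\kappa_\theta\dot J+KJ=0 .$$
The function $J$ is the normal displacement in a variation through
lines.

A nonzero solution has at most one zero. Indeed, a solution vanishing
at one point comes from turning the line about that point. At a second
zero it would change sign. Nearby lines of the variation would then
cross the given line a second time, contrary to straightness.

The finiteness and smoothness of $r_t$ follow. So does the smoothness
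of the joining direction, by the implicit function theorem and the
uniqueness of the joining line.

Fix a point of $M$. There $r_t=\dot J(0)/J(0)$, where $J$ is a nonzero
solution with $J(-t)=0$. The function $t\mapsto r_t$ is continuous on
$\R\setminus\{0\}$. It is injective, since no nonzero solution
vanishes twice, and it tends to $\pm\infty$ as $t\to0^\pm$. Hence, for
$t>0$, the value $r_t$ decreases with $t$, the value $r_{-t}$
increases with $t$, and $r_{-t}<r_{t'}$ for all $t,t'>0$.

So the limit $r$ exists and obeys the stated bounds. In particular it
is bounded and measurable. The time $t'$ flow carries the plane field
of $r_t$ to that of $r_{t+t'}$. The limiting plane field is therefore
invariant, which is equation (\ref{eq:riccati}). QED

\end{document}
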